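\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\hB}{\widehat B}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Besov coordinates for Weil--Petersson curves]
{A direct proof of the Besov parametrization\\ of Weil--Petersson curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matsuzaki proved that, for every $p\geq1$, the map $\gamma\mapsto\log\gamma'$ sends the space of $p$-Weil--Petersson embeddings biholomorphically onto a domain in a Besov space, and that it identifies the integrable Teichm\"uller space $T_p$ with the real part of that space. We give a short proof of these results, including the endpoint $p=1$. The Besov norm of $\log\gamma'$ is estimated by integrating a pointwise inequality of Teichm\"uller--Wittich--Belinski\u{\i} type. The inverse map is constructed from an extension of Beurling--Ahlfors type whose kernel changes sign. The proof also shows that the image consists exactly of the Besov functions $\phi$ for which $\int e^\phi$ is injective.
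\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The integrable Teichm\"uller space $T_p$ consists of the normalized homeomorphisms of $\R$ that have a quasiconformal extension whose dilatation is $p$-integrable for the hyperbolic area. The case $p=2$ goes back to Cui \cite{Cu} and Takhtajan and Teo \cite{TT}. Shen \cite{Sh} described its elements $h$ by the condition $\log h'\in H^{1/2}$, and Shen and Tang \cite{ST} showed that this description is real-analytic. The description was extended to $p\geq2$ by Tang and Shen \cite{TS} and to $p>1$ by Wei and Matsuzaki \cite{WM-1}, who also proved its complex version for curves \cite{WM-3}.

Matsuzaki \cite[Theorems 1.1 and 1.2]{Ma} reached the full range $p\geq1$ by means of a Besov space $\hB_p(\R)$ defined through second differences. The purpose of this paper is to give a simpler proof of his two theorems. The notation is explained in Sections \ref{teich} and \ref{besov}.

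\begin{theorem}\label{thm1}
Let $p\geq1$. An increasing homeomorphism $h$ of $\R$ fixing $0$ and $1$ belongs to $T_p$ if and only if it is locally absolutely continuous and $\log h'\in\re\hB_p(\R)$.
\end{theorem}

A pair of Teichm\"uller classes, one on each half-plane, determines a $p$-Weil--Petersson embedding $\gamma:\R\to\C$. We write $\Lambda$ for the map that assigns $\log\gamma'$ to this pair. In the opposite direction, for $\phi\in\hB_p(\R)$ we put
$$
\gamma_\phi(x)=\int_0^x e^{\phi(t)}\,dt .
$$

\begin{theorem}\label{thm2}
Let $p\geq1$. The map $\Lambda:T_p^+\times T_p^-\to\hB_p(\R)$ is well defined and biholomorphic onto its image. The image is the connected open set
$$
\mathcal R_p=\{\phi\in\hB_p(\R)\mid \gamma_\phi\ \text{is injective}\},
$$
which contains $\re\hB_p(\R)$. The restriction of $\Lambda$ to symmetric pairs gives a real-analytic diffeomorphism $h\mapsto\log h'$ of $T_p$ onto $\re\hB_p(\R)$.
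\end{theorem}

The description of the image by injectivity is an addition to the statement in \cite{Ma}. The applications to the Cauchy transform that are derived there from Theorem \ref{thm2} are not revisited here.

To our knowledge, the proof in \cite{Ma} is the only earlier one that covers $p=1$. It obtains the regularity of $\log\gamma'$ from the pre-Bers embedding into analytic Besov spaces \cite{MW}, a trace theorem, conformal welding, and an interpolation theorem for composition operators. It then inverts $\Lambda$ by proving that its derivative is surjective, using the Hilbert transform and the corresponding theorem for chord-arc curves. We replace all of this by two direct estimates.

The first estimate goes from the dilatation $\mu$ to $\gamma$. If $\Vert\mu\Vert_\infty\leq k<1$ and $\mu$ has compact support off $\R$, then a few lines of $L_2$ calculus give
$$
\Bigl|\log\frac{\gamma'(a)\gamma'(b)(a-b)^2}{(\gamma(a)-\gamma(b))^2}\Bigr|
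\leq\frac1{\pi(1-k)}\int_\C\frac{|a-b|^2\,|\mu(\zeta)|}{|\zeta-a|^2|\zeta-b|^2}\,dA(\zeta).
$$
The integral of the right side against $da\,db/|a-b|^2$ is a constant times the hyperbolic $L_1$-norm of $\mu$. This inequality and its square-root transform control the differences of $\log\gamma'$ for all $p\geq1$; see Sections \ref{distortion} and \ref{forward}.

The second estimate goes from $\phi$ to a dilatation. In Section \ref{extension} we extend $\gamma_\phi$ to the plane by the formula
$$
F_\phi(x+iy)=\int_{-1}^1\gamma_\phi(x+ty)\,(1-it)\bigl(3-\tfrac{15}2t^2\bigr)\,dt .
$$
The kernel makes $\bar\partial F_\phi$ an average of \emph{second} differences of $e^\phi$, which is what the case $p=1$ requires. After a correction on a compact set, the dilatation of $F_\phi$ gives a holomorphic inverse of $\Lambda$ near any point of $\mathcal R_p$. The theorems follow in Section \ref{biholo}.

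Both estimates have precedents. The first is a quantitative form of the Teichm\"uller--Wittich--Belinski\u{\i} theorem; see \cite[Chapter V]{LV} and \cite{GM}. In particular, Lemma \ref{threepoint} is a version of an inequality of Shishikura \cite[Theorem 8]{Shi}. Alberge and Brakalova \cite{AB} used the classical theorem to prove that the elements of $T_1$ are of class $C^1$. Closest in spirit to Section \ref{forward} is the work of Martin and Yao \cite{MY}, which builds on Bishop \cite{Bi}. They integrate a four-point modulus inequality over all positions and scales to characterize the real homeomorphisms in $T_p$ for $p>1$, and they quote \cite{Sh,WM-1} for the passage to $\log h'$.

Extension by convolution comes from Beurling and Ahlfors, Semmes \cite{Se}, and Fefferman, Kenig and Pipher \cite{FKP}. It was applied to Weil--Petersson curves in \cite{ST,SW,WM-2}. In \cite{WM-2} it gives a holomorphic inverse near the real subspace when $p>1$. Improving the decay of $\bar\partial F$ by vanishing moments is a familiar idea in pseudoanalytic extension; compare \cite{Dy}.

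Apart from textbook facts, the only result we take from the literature is the existence of the complex structure of $T_p$. It is needed to state Theorem \ref{thm2}, and it is not used for Theorem \ref{thm1}.

\section{Integrable Teichm\"uller spaces and Bers coordinates}\label{teich}

In this section we fix the notation and state the results that are used without proof. Throughout, $1\leq p<\infty$, $dA$ is the area element, and $\widehat\R=\R\cup\{\infty\}$. A map is \emph{normalized} if it fixes $0$, $1$ and $\infty$.

\begin{definition}
Let $M_p$ be the set of measurable functions $\mu$ on $\C$ such that $\Vert\mu\Vert_\infty<1$ and
$$
\Vert\mu\Vert_p=\Bigl(\int_\C|\mu(z)|^p\,\frac{dA(z)}{|\im z|^2}\Bigr)^{1/p}<\infty .
$$
It is a convex open set in the Banach space with norm $\Vert\cdot\Vert_\infty+\Vert\cdot\Vert_p$. Restriction to the half-planes $\HH^\pm$ gives $\mu=(\mu^+,\mu^-)$ and $M_p=M_p(\HH^+)\times M_p(\HH^-)$.
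\end{definition}

Let $H(\mu^\pm)$ be the normalized quasiconformal self-homeomorphism of $\HH^\pm$ with dilatation $\mu^\pm$. Its boundary map on $\R$ is denoted by $[\mu^\pm]$. These boundary maps form the \emph{integrable Teichm\"uller spaces} $T_p^\pm$, and we put $T_p=T_p^+$. The complex Banach manifold structure of $T_p^\pm$ is defined by the Bers embedding. We need only the following property, which characterizes it \cite[Theorem 4.1]{WM-1}.

\begin{proposition}\label{structure}
The projection $\pi:M_p\to T_p^+\times T_p^-$, $\pi(\mu)=([\mu^+],[\mu^-])$, is holomorphic. It has a holomorphic right inverse near every point of $T_p^+\times T_p^-$.
\end{proposition}

For $\Vert\mu\Vert_\infty<1$, let $G(\mu)$ be the normalized quasiconformal self-homeomorphism of $\C$ with dilatation $\mu$. We use the following classical facts.

\begin{itemize}
\item[(Q1)] For each $z$, the value $G(\mu+\lambda\nu)(z)$ is holomorphic in $\lambda$. If $\mu_n\to\mu$ almost everywhere and $\sup_n\Vert\mu_n\Vert_\infty<1$, then $G(\mu_n)\to G(\mu)$ locally uniformly \cite[Chapter 5]{AIM}.
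\item[(Q2)] A continuous $W^{1,2}_{\rm loc}$ solution of $\bar\partial F=\mu\,\partial F$ on an open subset of $\C$ has the form $\Psi\circ G(\mu)$ with $\Psi$ holomorphic \cite[Chapter 5]{AIM}.
\item[(Q3)] A quasiconformal homeomorphism between domains of the sphere agrees on any given compact subset with a quasiconformal self-homeomorphism of the sphere \cite[Theorem II.8.1]{LV}.
\item[(H)] Let $f$ be a locally bounded map from an open subset of a complex Banach space to a complex Banach space $Y$. If $\tau\circ f$ is holomorphic on complex lines for all $\tau$ in a family of bounded linear functionals separating the points of $Y$, then $f$ is holomorphic (\cite[Theorem 3.1]{AN} and \cite[Theorem 14.9]{Ch}).
\end{itemize}

For $\mu\in M_p$, the map $\gamma(\mu)=G(\mu)|_\R$ is called a \emph{$p$-Weil--Petersson embedding}. Bers' usual argument shows that $T_p^+\times T_p^-$ parametrizes these embeddings.

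\begin{lemma}\label{bers}
We have $\gamma(\mu)=\gamma(\nu)$ if and only if $\pi(\mu)=\pi(\nu)$.
\end{lemma}

\begin{proof}
On $\HH^\pm$, the map $G(\mu)$ is $H(\mu^\pm)$ followed by the normalized Riemann map onto the corresponding side of the curve. Hence $\gamma(\mu)$ determines $[\mu^\pm]$. Conversely, if $\pi(\mu)=\pi(\nu)$, the two maps $H(\mu^\pm)^{-1}\circ H(\nu^\pm)$ form a quasiconformal map $Q$ of $\C$ that is the identity on $\R$. Comparing dilatations gives $G(\nu)=G(\mu)\circ Q$.
\end{proof}

\section{Besov spaces}\label{besov}

Here we collect some standard properties of Besov functions, with proofs. We write $\Delta_t\phi(x)=\phi(x+t)-\phi(x)$, and $\phi_I$ for the mean of $\phi$ over a bounded interval $I$. On $\R^2$ we use the measure $dm=|a-b|^{-2}\,da\,db$.

\begin{definition}
For a locally integrable function $\phi:\R\to\C$, set
$$
\Vert\phi\Vert_{B_p}^p=\iint|\phi(a)-\phi(b)|^p\,dm,\qquad
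\Vert\phi\Vert_{B_p^\#}^p=\iint|\Delta_t^2\phi(x)|^p\,\frac{dx\,dt}{t^2},
$$
and $\Vert\phi\Vert_{\rm BMO}=\sup_I|I|^{-1}\int_I|\phi-\phi_I|$. The Banach space $\hB_p=\hB_p(\R)$ consists of the functions, modulo constants, for which
$$
\Vert\phi\Vert_{\hB_p}=\Vert\phi\Vert_{B_p^\#}+\Vert\phi\Vert_{\rm BMO}<\infty .
$$
The real-valued functions form the real subspace $\re\hB_p$.
\end{definition}

From now on we put
$$
q=p\ \ \text{if } p>1,\qquad q=2\ \ \text{if } p=1,\qquad q'=q/(q-1).
$$
Unless otherwise stated, constants $C$ depend only on $p$. The triangle inequality and Jensen's inequality give
\begin{equation}\label{easy}
\Vert\phi\Vert_{B_q^\#}\leq2\Vert\phi\Vert_{B_q},\qquad \Vert\phi\Vert_{\rm BMO}\leq\Vert\phi\Vert_{B_q}.
\end{equation}

\begin{lemma}\label{marchaud}
Every $\phi\in\hB_p$ satisfies $\Vert\phi\Vert_{B_q}\leq C\Vert\phi\Vert_{\hB_p}$. If $p=1$, then also $|\phi(a)-\phi(b)|\leq\Vert\phi\Vert_{B_1^\#}$ for almost all $a,b$.
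\end{lemma}

\begin{proof}
We iterate the identity $2\Delta_t=\Delta_{2t}-\Delta_t^2$. Since the means of a BMO function over unit intervals grow at most logarithmically, $2^{-n}\Delta_{2^nt}\phi\to0$ in $L_{1,\rm loc}$. This gives Marchaud's inequality
$$
|\Delta_t\phi|\leq\sum_{j\geq0}2^{-j-1}|\Delta_{2^jt}^2\phi| .
$$
Hence $\Vert\phi\Vert_{B_q}\leq\sum_j2^{-j-1+j/q}\Vert\phi\Vert_{B_q^\#}\leq C\Vert\phi\Vert_{B_q^\#}$, which settles the case $p>1$.

For $p=1$, the same inequality gives
$$
\int_s^{2s}\Bigl\Vert\frac{\Delta_t\phi}t\Bigr\Vert_{L_1}\frac{dt}t\leq\frac12\Vert\phi\Vert_{B_1^\#}\qquad(s>0).
$$
Thus $\Vert\Delta_t\phi/t\Vert_{L_1}\leq\Vert\phi\Vert_{B_1^\#}$ along a sequence $t\to0$, so $\phi'$ is a measure of total variation at most $\Vert\phi\Vert_{B_1^\#}$. This proves the second assertion. It follows that $\Vert\phi\Vert_{B_2^\#}^2\leq2\Vert\phi\Vert_{B_1^\#}^2$, and the first assertion follows as before.
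\end{proof}

For $z=x+iy\notin\R$, let $I_z=[x-|y|,x+|y|]$ and
$$
\sigma_\phi(z)=\Bigl(\frac1{|I_z|}\int_{I_z}|\phi-\phi_{I_z}|^q\Bigr)^{1/q}.
$$

\begin{lemma}\label{oscillation}
Suppose that $\Vert\phi\Vert_{B_q}\leq R$.
\begin{enumerate}
\item We have $\sigma_\phi\leq R$ and $\Vert\sigma_\phi\Vert_q\leq2R$. Moreover, $\sigma_\phi(z)\to0$ as $z$ leaves every compact subset of $\C\setminus\R$.
\item For every $\lambda>0$ and every $I$, the mean of $e^{\lambda|\phi-\phi_I|}$ over $I$ is bounded by a constant depending only on $q$ and $\lambda R$.
\item If $e^\phi=1$ almost everywhere, then $\phi$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Jensen's inequality,
$$
\sigma_\phi(z)^q\leq\iint w_z(a,b)\,|\phi(a)-\phi(b)|^q\,dm,\qquad
w_z(a,b)=\frac{|a-b|^2}{|I_z|^2}\,1_{I_z\times I_z}(a,b).
$$
For fixed $a\neq b$ we have $w_z\leq1$ and $\int w_z\,y^{-2}dA(z)\leq2$, and $w_z\to0$ as $z$ leaves compact sets. Apply Fubini's theorem and dominated convergence.

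(2) For a dyadic subinterval $J$ of $I$ with halves $J'$ and $J''$, put $\delta_J=\frac12|\phi_{J'}-\phi_{J''}|$. Then $\delta_J^q\leq2\iint_{J'\times J''}|\phi(a)-\phi(b)|^q\,dm$. These squares and their reflections in the diagonal do not overlap, so $\sum_J\delta_J^q\leq R^q$. Let $\mathcal D_n$ be the $n$-th generation of intervals. The $n$-th term in the Haar expansion of $\phi-\phi_I$ has modulus $\delta_J$ on each $J\in\mathcal D_n$. For $r\geq q$, H\"older's inequality therefore gives
$$
\Bigl(\frac1{|I|}\int_I|\phi-\phi_I|^r\Bigr)^{1/r}
\leq\sum_{n\geq0}2^{-n/r}\Bigl(\sum_{J\in\mathcal D_n}\delta_J^q\Bigr)^{1/q}\leq Cr^{1/q'}R .
$$
Since $1/q'<1$, we can sum the exponential series.

(3) By (1), the continuous function $\phi_{I_z}$ stays within distance $1$ of $2\pi i\mathbb Z$ on some strip $0<y<\varepsilon$. So it stays within distance $1$ of a single point of $2\pi i\mathbb Z$. Now let $y\to0$.
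\end{proof}

By (3), a function has at most one logarithm in $\hB_p$. This is the meaning of $\log\gamma'$ for a complex-valued $\gamma$.

\section{Distortion of difference quotients}\label{distortion}

This section contains the pointwise inequality on which the regularity of $\log\gamma'$ rests.

Let $\Sigma$ be $\R$ or $\R\cup i\R$. Let $G$ be a quasiconformal self-homeomorphism of $\C$ whose dilatation $\mu$ has compact support disjoint from $\Sigma$ and satisfies $\Vert\mu\Vert_\infty\leq k<1$. The difference quotient of $G$, with the value $G'(a)$ at $z=a$, is continuous and has no zeros on the simply connected set $\C\times\Sigma$. So it has a continuous logarithm
$$
\ell(z,a)=\log\frac{G(z)-G(a)}{z-a}\qquad(z\in\C,\ a\in\Sigma),
$$
which is symmetric on $\Sigma\times\Sigma$. For $a,b\in\Sigma$ we set
$$
D(a,b)=\ell(a,a)-\ell(a,b),\qquad E(a,b)=D(a,b)+D(b,a).
$$

\begin{lemma}\label{twopoint}
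For all $a,b\in\Sigma$,
$$
|E(a,b)|\leq\frac1{\pi(1-k)}\int_\C\frac{|a-b|^2\,|\mu(\zeta)|}{|\zeta-a|^2|\zeta-b|^2}\,dA(\zeta).
$$
\end{lemma}

\begin{proof}
Let $a\neq b$, and put
$$
f(z)=\ell(z,a)-\ell(z,b),\qquad \theta(z)=\frac1{z-a}-\frac1{z-b}.
$$
The function $f$ is continuous, lies in $W^{1,2}_{\rm loc}(\C)$, and is holomorphic near $a$, $b$ and $\infty$. Stokes' theorem and the Cauchy--Pompeiu formula give
$$
\Vert\partial f\Vert_{L_2}=\Vert\bar\partial f\Vert_{L_2},\qquad
E(a,b)=f(a)-f(b)=-\frac1\pi\int_\C\theta\,\bar\partial f\,dA .
$$
Since $e^f(z-a)/(z-b)$ is a M\"obius transformation of $G$, it solves the same Beltrami equation. Thus $\bar\partial f=\mu(\theta+\partial f)$, whence $\Vert\partial f\Vert_{L_2}\leq\Vert\mu\theta\Vert_{L_2}/(1-k)$. Therefore
$$
\pi|E(a,b)|\leq\int|\mu||\theta|^2\,dA+\Vert\mu\theta\Vert_{L_2}\Vert\partial f\Vert_{L_2}
\leq\Bigl(1+\frac k{1-k}\Bigr)\int|\mu||\theta|^2\,dA. \qedhere
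$$
\end{proof}

The classical square-root transform turns this into a bound for $D$.

\begin{lemma}\label{threepoint}
Let $\Sigma=\R$. For all real $a\neq b$,
$$
|D(a,b)|\leq W_\mu(a,b):=\frac1{\pi(1-k)}\int_\C\frac{|a-b|\,|\mu(\zeta)|}{|\zeta-a|^2|\zeta-b|}\,dA(\zeta).
$$
\end{lemma}

\begin{proof}
Fix $b$ and define $\widetilde G(w)=w\exp\bigl(\frac12\ell(b+w^2,b)\bigr)$. This map is odd and satisfies $\widetilde G(w)^2=G(b+w^2)-G(b)$. It is therefore a quasiconformal self-homeomorphism of $\C$, and its dilatation has modulus $|\mu(b+w^2)|$. Lemma \ref{twopoint} applies to it with $\Sigma=\R\cup i\R$. Let $\widetilde E$ be the corresponding function. For $\alpha\neq0$ in this cross and $a=b+\alpha^2$,
$$
e^{\widetilde E(\alpha,-\alpha)}=\Bigl(\frac{\alpha\,\widetilde G'(\alpha)}{\widetilde G(\alpha)}\Bigr)^2
=\Bigl(\frac{(a-b)\,G'(a)}{G(a)-G(b)}\Bigr)^2=e^{2D(a,b)} .
$$
Both exponents are continuous in $\alpha$ and vanish at $\alpha=0$, so they are equal. Hence
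$$
2|D(a,b)|\leq\frac1{\pi(1-k)}\int_\C\frac{4|\alpha|^2\,|\mu(b+w^2)|}{|w^2-\alpha^2|^2}\,dA(w).
$$
The two-to-one substitution $\zeta=b+w^2$ turns the right side into $2W_\mu(a,b)$.
\end{proof}

The function $W_\mu$, with values in $[0,\infty]$, makes sense for every $\mu$ with $\Vert\mu\Vert_\infty\leq k$. We estimate it by Schur's test.

\begin{lemma}\label{schur}
We have $\Vert W_\mu\Vert_{L_q(m)}\leq C(1-k)^{-1}\Vert\mu\Vert_q$.
\end{lemma}

\begin{proof}
Put $K=|a-b|\,|\zeta-a|^{-2}|\zeta-b|^{-1}$ and $\rho=|\im\zeta|/|a-b|$. By H\"older's inequality,
$$
\Bigl(\int|\mu|K\,dA\Bigr)^q\leq\Bigl(\int K\rho^{1/q}\,dA\Bigr)^{q-1}\int|\mu|^qK\rho^{-1/q'}\,dA .
$$
Real affine changes of variables give
$$
\int K\rho^{1/q}\,dA(\zeta)=\int\frac{|\im w|^{1/q}}{|w|^2|w-1|}\,dA(w)
$$
and
$$
\iint K\rho^{-1/q'}\,dm=\frac1{|\im\zeta|^2}\iint\frac{|a-b|^{-1/q}}{(1+a^2)(1+b^2)^{1/2}}\,db\,da .
$$
Both integrals on the right are finite because $0<1/q<1$; in the second, the integral of $|a-b|^{-1/q}(1+b^2)^{-1/2}$ in $b$ is bounded uniformly in $a$. Fubini's theorem completes the proof.
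\end{proof}

\section{Holomorphy to the Besov space}\label{forward}

We now integrate the preceding inequalities. Note that $\Vert\mu\Vert_q^q\leq\Vert\mu\Vert_p^p$ for $\mu\in M_p$.

\begin{theorem}\label{regularity}
Let $\mu\in M_p$ and $k=\Vert\mu\Vert_\infty$. Then $\gamma(\mu)$ is locally absolutely continuous, and $\gamma(\mu)'=e^\phi$ for some $\phi\in\hB_p$. This function satisfies
\begin{equation}\label{bounds}
\Vert\phi\Vert_{B_q}\leq\frac{C\Vert\mu\Vert_q}{1-k},\qquad\text{and}\qquad
\Vert\phi\Vert_{B_1^\#}\leq\frac{C\Vert\mu\Vert_1}{(1-k)^2}\quad\text{if } p=1 .
\end{equation}
The map $\widetilde\Lambda:M_p\to\hB_p$, $\mu\mapsto\phi$, is holomorphic.
\end{theorem}

\begin{proof}
By \eqref{easy}, the bounds \eqref{bounds} control $\Vert\phi\Vert_{\hB_p}$.

\emph{Step 1: compact support.} Suppose that $\mu$ has compact support in $\C\setminus\R$. Apply Section \ref{distortion} to $G(\mu)$, and put $\phi(a)=\ell(a,a)$. Since
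$$
\phi(a)-\phi(b)=D(a,b)-D(b,a),
$$
the first bound follows from Lemmas \ref{threepoint} and \ref{schur}.

Let $p=1$. As $\int_\R|\zeta-a|^{-2}da=\pi/|\im\zeta|$, Lemma \ref{twopoint} gives
$$
\Vert E\Vert_{L_1(m)}\leq\pi(1-k)^{-1}\Vert\mu\Vert_1 .
$$
For $a=x-t$ and $b=x+t$, put
\begin{align*}
u&=\ell(a,x)-\ell(a,b)=D(a,b)-D(a,x),\\
v&=\ell(b,x)-\ell(b,a)=D(b,a)-D(b,x).
\end{align*}
The definition of $E$ gives the identity
$$
\phi(a)-2\phi(x)+\phi(b)=2E(a,b)-E(a,x)-E(x,b)-2(u+v).
$$
The difference quotient over $[a,b]$ is the mean of those over its two halves, so $e^u+e^v=2$. This implies
$$
|u+v|\leq2(|u|^2+|v|^2).
$$
Indeed, if $|u|,|v|\leq1$ we use $|e^u-1-u|\leq|u|^2$, and otherwise the inequality is trivial. Each pair of points occurring here carries $t^{-2}dx\,dt$ to a constant multiple of $m$. Hence
$$
\Vert\phi\Vert_{B_1^\#}\leq C\bigl(\Vert E\Vert_{L_1(m)}+\Vert D\Vert_{L_2(m)}^2\bigr),
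$$
and the second bound follows from $\Vert\mu\Vert_2^2\leq\Vert\mu\Vert_1$.

\emph{Step 2: the general case.} Exhaust $\C\setminus\R$ by compact sets $X_n$, and put $\mu_n=\mu1_{X_n}$ and $\gamma_n=\gamma(\mu_n)$. Let $\ell_n$ and $\phi_n$ be the functions of Step 1, with the branch $\ell_n(0,1)=0$. By (Q1), $\gamma_n\to\gamma(\mu)$ locally uniformly, so $\ell_n(a,b)$ converges for all real $a\neq b$. Lemma \ref{threepoint} gives $|\phi_n(a)-\ell_n(a,b)|\leq W_\mu(a,b)$. Therefore
$$
\limsup_{j,n\to\infty}|\phi_j(a)-\phi_n(a)|\leq2\inf_{b\neq a}W_\mu(a,b).
$$
The infimum is zero for almost every $a$, since $\int W_\mu(a,b)^q|a-b|^{-2}db<\infty$ by Lemma \ref{schur}. Thus $\phi_n$ converges almost everywhere to a finite function $\phi$.

On any bounded interval $I$, the functions $\phi_n-(\phi_n)_I$ are bounded in $L_1(I)$ by Step 1. Fatou's lemma then shows that the means $(\phi_n)_I$ are bounded. By Lemma \ref{oscillation}(2), both $\phi_n$ and $e^{\phi_n}$ are bounded in $L_2(I)$. So they converge in $L_1(I)$, to $\phi$ and $e^\phi$ respectively. Passing to the limit in $\gamma_n(x)=\int_0^xe^{\phi_n}$ gives $\gamma(\mu)=\gamma_\phi$, and Fatou's lemma gives \eqref{bounds}.

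\emph{Step 3: holomorphy.} The map $\widetilde\Lambda$ is locally bounded by \eqref{bounds}. The functionals $\phi\mapsto\int\phi\,\xi'$ with $\xi\in C_c^\infty(\R)$ are bounded on $\hB_p$ and separate its points. Let $\mu$ vary in a small disk on a complex line. Since $G(\mu_n)$ is conformal on a fixed neighborhood of $\R$, (Q1) shows that
$$
\int\phi_n\xi'=-\int\frac{\gamma_n''}{\gamma_n'}\,\xi
$$
is holomorphic on this disk. These functions are uniformly bounded by Step 1 and converge to $\int\phi\,\xi'$ by Step 2. The limit is holomorphic by Vitali's theorem, and (H) applies.
\end{proof}

\section{Quasiconformal extension}\label{extension}

In this section we construct local right inverses of $\widetilde\Lambda$. We represent each element of $\hB_p$ by the function $\phi$ with $\phi_{[0,1]}=0$. Lemmas \ref{marchaud} and \ref{oscillation}(2) show that $e^\phi\in L_{2,\rm loc}$. Together with $|e^u-e^v|\leq|u-v|e^{|u|+|v|}$, they also show that $\phi\mapsto e^\phi$ is continuous into $L_{1,\rm loc}$ and holomorphic on complex lines.

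The even function $\kappa(t)=3-\frac{15}2t^2$ satisfies
\begin{equation}\label{moments}
\int_{-1}^1\kappa(t)\,dt=1,\qquad\int_{-1}^1t^2\kappa(t)\,dt=-1 .
\end{equation}

\begin{definition}
For $\phi\in\hB_p$ and $z=x+iy\in\C$, we set
$$
F_\phi(z)=\int_{-1}^1\gamma_\phi(x+ty)\,(1-it)\,\kappa(t)\,dt .
$$
\end{definition}

By \eqref{moments}, $F_\phi=\gamma_\phi$ on $\R$, and the same formula extends each affine function of $x$ to the corresponding affine function of $z$. Since $e^\phi\in L_{2,\rm loc}$, the map $F_\phi$ is continuous and lies in $W^{1,2}_{\rm loc}(\C)$, with
\begin{equation}\label{derivatives}
\begin{split}
\bar\partial F_\phi(z)&=\frac12\int_{-1}^1e^{\phi(x+ty)}(1+t^2)\,\kappa(t)\,dt,\\
\partial F_\phi(z)&=\frac12\int_{-1}^1e^{\phi(x+ty)}(1-it)^2\,\kappa(t)\,dt .
\end{split}
\end{equation}
The first kernel has integral $0$ and the second has integral $1$. These formulas show that $F_\phi$ is of class $C^1$ off $\R$. They also show that $F_\phi$ depends continuously on $\phi$ in the $C^1$ topology on compact subsets of $\C\setminus\R$.

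\begin{lemma}\label{dilatation}
For every $\phi_0\in\hB_p$ there are a ball $U$ centered at $\phi_0$ and a compact set $X\subset\C\setminus\R$ with the following property. For $\phi\in U$, the derivative $\partial F_\phi$ has no zeros outside $X\cup\R$. The function $\nu_\phi$, equal to $\bar\partial F_\phi/\partial F_\phi$ there and to $0$ elsewhere, satisfies
$$
\Vert\nu_\phi\Vert_\infty\leq\tfrac12,\qquad\sup_{\phi\in U}\Vert\nu_\phi\Vert_p<\infty .
$$
\end{lemma}

\begin{proof}
Let $\phi$ lie in the unit ball centered at $\phi_0$; constants may now depend on $\phi_0$. Put $c(z)=\exp\phi_{I_z}$. The inequality $|e^u-1|\leq|u|e^{|u|}$, H\"older's inequality and Lemma \ref{oscillation}(2) give
\begin{equation}\label{expmean}
\frac1{|I_z|}\int_{I_z}|e^\phi-c(z)|\leq C\,|c(z)|\,\sigma_\phi(z).
\end{equation}
By \eqref{derivatives}, it follows that
$$
|\bar\partial F_\phi|+|\partial F_\phi-c|\leq C_0\,|c|\,\sigma_\phi .
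$$
Lemma \ref{oscillation}(1) gives $\sigma_\phi\leq\sigma_{\phi_0}+\Vert\phi-\phi_0\Vert_{B_q}$. It thus allows us to choose $U$ and $X$ so that $C_0\sigma_\phi\leq1/3$ outside $X\cup\R$ for all $\phi\in U$. There we have $|\partial F_\phi|\geq\frac23|c|$, and
$$
|\nu_\phi|\leq\tfrac32\,|\bar\partial F_\phi|/|c|\leq\tfrac32C_0\sigma_\phi\leq\tfrac12 .
$$
For $p>1$, the bound for $\Vert\nu_\phi\Vert_p$ now follows from Lemma \ref{oscillation}(1).

Let $p=1$. By Lemma \ref{marchaud}, the functions $\phi\in U$ are uniformly bounded, so $|\nu_\phi|\leq C|\bar\partial F_\phi|$. The kernel $(1+t^2)\kappa(t)$ is even and has integral zero. Hence
$$
\bar\partial F_\phi(z)=\frac{e^{\phi(x)}}2\int_0^1(e^u+e^v-2)(1+t^2)\kappa(t)\,dt,
$$
where $u=\Delta_{ty}\phi(x)$ and $v=\Delta_{-ty}\phi(x)$. For bounded $u$ and $v$ we have
$$
|e^u+e^v-2|\leq|u+v|+C(|u|^2+|v|^2),
$$
and $u+v$ is a second difference of $\phi$. Integrating against $y^{-2}dx\,dy$ and substituting $s=ty$, we obtain
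$$
\Vert\nu_\phi\Vert_1\leq C\bigl(\Vert\phi\Vert_{B_1^\#}+\Vert\phi\Vert_{B_2}^2\bigr).
$$
This is bounded on $U$ by Lemma \ref{marchaud}.
\end{proof}

\begin{remark}
The last step needs $\int(1+t^2)\kappa=0$, which no nonnegative kernel of integral one can satisfy. This is why $\kappa$ changes sign. The price is that $F_\phi$ may fold on $X$, even when $\phi$ is real. We correct this in Theorem \ref{section}.
\end{remark}

\begin{lemma}\label{local}
For every $\phi\in\hB_p$, setting $F_\phi(\infty)=\infty$ gives a continuous self-map of the sphere that is injective near each point of $\widehat\R$.
\end{lemma}

\begin{proof}
By Lemma \ref{dilatation} and (Q2), we have $F_\phi=\Psi\circ G(\nu_\phi)$ on $\C\setminus X$ with $\Psi$ holomorphic. Let $x_0\in\R$, $r>0$ and $w=x_0+2ir$. Integrating \eqref{expmean} gives
$$
|\gamma_\phi(s)-\gamma_\phi(x_0)-c(w)(s-x_0)|\leq Cr|c(w)|\sigma_\phi(w)\qquad(s\in I_w).
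$$
If $|z-x_0|=r$, then $I_z\subset I_w$. Since our extension is linear and reproduces affine functions,
\begin{equation}\label{blowup}
|F_\phi(z)-F_\phi(x_0)-c(w)(z-x_0)|\leq Cr|c(w)|\sigma_\phi(w)\qquad(|z-x_0|=r).
\end{equation}
Here $\sigma_\phi(w)\to0$ as $r\to0$ and as $r\to\infty$. So $F_\phi-F_\phi(x_0)$ has winding number $1$ on all small and all large circles centered at $x_0$.

The small circles show that $\Psi$ has local degree $1$ at $G(\nu_\phi)(x_0)$. For the large circles, take $x_0=0$. The means of $\phi$ over $[-r,r]$ and $[-r',r']$ differ by at most $2\sigma_\phi(ir')$ when $r\leq r'\leq2r$. Hence $\phi_{[-r,r]}=o(\log r)$, and $r|c(2ir)|\to\infty$. By \eqref{blowup}, $F_\phi(z)\to\infty$ as $z\to\infty$. Thus $\Psi$ has a pole at $\infty$, and the winding number shows that it is simple.
\end{proof}

\begin{theorem}\label{section}
Suppose that $\phi_0\in\hB_p$ and that $\gamma_{\phi_0}$ is injective. Then there is a holomorphic map $\phi\mapsto\mu_\phi\in M_p$ on a neighborhood of $\phi_0$ such that $\gamma(\mu_\phi)=\gamma_\phi/\gamma_\phi(1)$. In particular, $\widetilde\Lambda(\mu_\phi)=\phi$.
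\end{theorem}

\begin{proof}
Take $U$ and $X$ from Lemma \ref{dilatation}. The map $F_{\phi_0}$ is injective on the compact set $\widehat\R$, and near each of its points by Lemma \ref{local}. It is therefore injective, and so quasiconformal, on a neighborhood of $\widehat\R$ disjoint from $X$. In this neighborhood choose a closed round annulus $N$ containing $\widehat\R$ in its interior. By (Q3), there is a quasiconformal self-homeomorphism $G_0$ of the sphere that equals $F_{\phi_0}$ on $N$.

Let $\chi$ be a smooth function on the sphere, supported in the interior of $N$ and equal to $1$ on an open neighborhood $V$ of $\widehat\R$. On $\C$ we define
$$
G_\phi=G_0+\chi\,(F_\phi-F_{\phi_0}).
$$
This map is continuous and lies in $W^{1,2}_{\rm loc}(\C)$. It equals $F_\phi$ on $V$ and $G_0$ outside $N$. The remaining set $N\setminus V$ is compact in $\C\setminus(X\cup\R)$, and on it $G_\phi\to F_{\phi_0}$ in $C^1$ as $\phi\to\phi_0$. After shrinking $U$, we therefore have $\partial G_\phi\neq0$ and $|\bar\partial G_\phi|\leq\frac23|\partial G_\phi|$ on $N\setminus\widehat\R$ for all $\phi\in U$.

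Put $\mu_\phi=\bar\partial G_\phi/\partial G_\phi$. Then $\sup_U\Vert\mu_\phi\Vert_\infty<1$. Moreover, $\mu_\phi=\nu_\phi$ on $V$, and $\C\setminus V$ has finite hyperbolic area. By Lemma \ref{dilatation}, $\mu_\phi$ is a bounded family in $M_p$.

By (Q2), $G_\phi=\Psi\circ G(\mu_\phi)$ with $\Psi$ entire. Lemma \ref{local} shows that $\Psi$ is injective near $\infty$, so it is affine and nonconstant. Since $G_\phi=\gamma_\phi$ on $\R$, we get $\gamma(\mu_\phi)=\gamma_\phi/\gamma_\phi(1)$.

Finally, $\mu_\phi$ does not depend on $\phi$ outside $N$. For $z\in N\setminus\widehat\R$, both derivatives of $G_\phi$ at $z$ are holomorphic in $\phi$ on complex lines, by the definition of $F_\phi$ and \eqref{derivatives}. The same is then true of $\mu_\phi(z)$, and hence of $\int\mu_\phi\,\xi\,dA$ for every $\xi\in L_1(\C)$. Now (H) shows that $\phi\mapsto\mu_\phi$ is holomorphic.
\end{proof}

\section{The characterization of $T_p$ and the biholomorphic correspondence}\label{biholo}

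It remains to combine Theorems \ref{regularity} and \ref{section}. For $\mu^+\in M_p(\HH^+)$, let $\bar\mu^+(z)=\overline{\mu^+(\bar z)}$ be its reflection. By symmetry, $\gamma(\mu^+,\bar\mu^+)=[\mu^+]$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $h=[\mu^+]\in T_p$. By Theorem \ref{regularity}, $h=\gamma(\mu^+,\bar\mu^+)$ is locally absolutely continuous and $h'=e^\phi$ with $\phi\in\hB_p$. Since $h'>0$ almost everywhere, $\log h'=\re\phi$ belongs to $\re\hB_p$.

Conversely, let $\phi\in\re\hB_p$. Then $\gamma_\phi$ is strictly increasing, so Theorem \ref{section} gives $\mu_\phi\in M_p$ with $\gamma(\mu_\phi)=\gamma_\phi/\gamma_\phi(1)$. The map $G(\mu_\phi)$ preserves $\R$ and its orientation, so it restricts to $H(\mu_\phi^+)$ on $\HH^+$. Thus
\begin{equation}\label{realcase}
\gamma_\phi/\gamma_\phi(1)=[\mu_\phi^+]\in T_p .
\end{equation}
If $h$ is locally absolutely continuous, fixes $0$ and $1$, and has $\log h'=\phi$, then the left side is $h$.
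\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
A normalized embedding and the class of $\log\gamma'$ in $\hB_p$ determine each other. By Lemma \ref{bers} and Theorem \ref{regularity}, there is therefore an injection $\Lambda:T_p^+\times T_p^-\to\hB_p$ with $\Lambda\circ\pi=\widetilde\Lambda$. Locally it is the composition of $\widetilde\Lambda$ with a right inverse of $\pi$ from Proposition \ref{structure}, so it is holomorphic.

The image is connected because $M_p$ is convex, and it lies in $\mathcal R_p$ because each $\gamma(\mu)$ is injective. By Theorem \ref{section}, every point of $\mathcal R_p$ has a neighborhood contained in the image, and on this neighborhood
$$
\Lambda^{-1}(\phi)=\pi(\mu_\phi)
$$
is holomorphic. Hence the image equals $\mathcal R_p$, it is open, and $\Lambda$ is biholomorphic onto it. Clearly $\re\hB_p\subset\mathcal R_p$.

The symmetric embedding $\iota([\mu^+])=([\mu^+],[\bar\mu^+])$ is real-analytic, by Proposition \ref{structure} and the real linearity of reflection. Thus $\Lambda\circ\iota:h\mapsto\log h'$ is an injective real-analytic map of $T_p$ into $\re\hB_p$. By \eqref{realcase}, it is onto, and its inverse is the first component of $\Lambda^{-1}$ restricted to $\re\hB_p$. This inverse is real-analytic as well.
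\end{proof}

\end{document}
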